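\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dbar}{\bar\partial}

\numberwithin{equation}{section}

\begin{document}

\title[Riemann-Roch without graph homology]
{The Riemann-Roch formula on irreducible symplectic K\"ahler manifolds
  without graph homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

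\begin{abstract}
  This article gives a short proof of the formula of Britze and Nieper
  (\cite{bn}, see also~\cite{nieper}) that expresses the Euler
  characteristic of a line bundle on an irreducible symplectic
  K\"ahler manifold $X$ through Chern numbers and Chebyshev
  polynomials. The earlier proofs known to us follow Hitchin and
  Sawon~\cite{hs} in using graph homology and Rozansky-Witten classes.
  We need neither.

  The proof has two steps. The Bianchi identities and the addition
  formula for $\coth$ show that $\sqrt{\td(X)}$ is fixed by the
  rotations in a Lefschetz action of $\SL_2(\R)$ on the cohomology.
  The formula is then the singular value decomposition of the matrix
  $\left(\begin{smallmatrix} 1 & t \\ 0 & 1 \end{smallmatrix}\right)$.
  Apart from the classical theorems of K\"ahler geometry, including
  Yau's, we quote only the Fujiki relations.

  At the end we shorten the derivation of the explicit formula for
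  generalized Kummer varieties, which is also due to Britze and Nieper.
\end{abstract}

\maketitle

\tableofcontents

\section{Linear algebra}

Let $V$ be a complex vector space of dimension $2n$ with basis $(e_i)$
and dual basis $(\vartheta^i)$. Let $\sigma = \frac12 \sigma_{ij}
\vartheta^i \vartheta^j$ be a symplectic form on $V$. Repeated indices
are summed, and wedge signs are omitted. We work in the exterior
algebra of $V^* \oplus \bar V^*$, bigraded by type $(p,q)$. Later $V$
will be a holomorphic tangent space.

Write $L_\sigma$ for multiplication by $\sigma$ and $\iota_i$ for
interior multiplication by $e_i$. The $\iota_i$ are anticommuting odd
derivations, and they vanish on forms of type $(0,q)$.

\begin{defn}
  Let $P$ be the antisymmetric tensor with $P^{ik}\sigma_{jk} =
  \delta^i_j$. The \emph{contraction} is the operator
  \[
    \Lambda := \tfrac12 P^{ij} \iota_j \iota_i .
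  \]
\end{defn}

It has type $(-2,0)$, does not depend on the basis, and commutes with
multiplication by forms of type $(0,q)$. It has the following standard
properties.

\begin{prop}
  \label{prop:la}
  \begin{enumerate}
  \item We have $[L_\sigma, \Lambda] = p - n$ on forms of type
    $(p,q)$, and $\Lambda \sigma^n = n \sigma^{n-1}$.
  \item For any forms $\alpha$ and $\beta$, the products
    $(\Lambda\alpha)\beta$ and $\alpha(\Lambda\beta)$ have the same
    component of top degree.
  \item For every even form $\Phi$,
    \begin{equation}
      \label{equ:chain}
      \Lambda \exp\Phi = \tfrac12 P^{ij}
      \bigl(\iota_j\iota_i\Phi - (\iota_i\Phi)(\iota_j\Phi)\bigr)\exp\Phi .
    \end{equation}
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) In a symplectic basis, $\sigma = \sum_r
  \vartheta^{2r-1}\vartheta^{2r}$ and $\Lambda = \sum_r
  \iota_{2r}\iota_{2r-1}$. Summands with different $r$ commute. The
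  $r$-th commutator multiplies a monomial by $-1$, $0$ or $1$ according
  as it contains none, one or both of $\vartheta^{2r-1}$ and
  $\vartheta^{2r}$. Summing over $r$ gives the first formula. The
  second follows from $\sigma^n = n!\,\vartheta^1 \cdots
  \vartheta^{2n}$.

  (2) A form in the image of $\iota_i$ has no component of top degree.
  So for $\alpha$ of degree $d$, the Leibniz rule gives, in top degree,
  \[
    (\iota_j\iota_i\alpha)\beta
    = (-1)^d (\iota_i\alpha)(\iota_j\beta)
    = -\alpha(\iota_i\iota_j\beta)
    = \alpha(\iota_j\iota_i\beta).
  \]

  (3) Apply $\iota_j$ to $\iota_i\exp\Phi = (\iota_i\Phi)\exp\Phi$,
  noting that $\iota_i\Phi$ is odd.
\end{proof}

\section{The square root of the Todd class}

From now on, $X$ is an irreducible symplectic K\"ahler manifold of
dimension $2n \geq 2$. That is, $X$ is compact, K\"ahler and simply
connected, and $\HH^0(X,\Omega_X^2)$ is spanned by a symplectic form
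$\sigma$. We identify $\HH^*(X,\C)$ with $\bigoplus_{p,q}
\HH^q(X,\Omega_X^p)$ by Hodge theory. Since $\Lambda$ is given by
holomorphic bundle maps $\Omega_X^p \to \Omega_X^{p-2}$, it commutes
with $\dbar$ and acts on this ring.

The odd Chern classes of $X$ vanish in $\HH^*(X,\C)$, because $\sigma$
identifies the tangent bundle with its dual. Define classes $s_{2k}
\in \HH^{4k}(X,\Q)$ and numbers $b_{2k}$ by
\[
  \ch(X) = \sum_{k \geq 0} \frac{s_{2k}}{(2k)!}, \qquad
  \sum_{k \geq 1} b_{2k} x^{2k} = \frac12 \ln\frac{\sinh(x/2)}{x/2}.
\]
As $c_1(X) = 0$, we have $\td(X) = v^2$, where
\begin{equation}
  \label{equ:v}
  v := \exp\Bigl(-\sum_{k \geq 1} b_{2k}s_{2k}\Bigr)
  = 1 + \frac{c_2(X)}{24} + \cdots .
\end{equation}

\subsection{The curvature tensor}

By Yau's theorem~\cite{yau}, every K\"ahler class of $X$ contains a
Ricci-flat K\"ahler metric. Fix such a metric, with connection
$\nabla$. By Bochner's principle $\sigma$ is parallel
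(see~\cite{beauville}), and hence so is $P$.

We use local holomorphic frames $(e_i)$, and a form with free indices
stands for a global form with values in the corresponding tensor
bundle. We write $\eta \equiv \eta'$ if $\eta - \eta'$ is
$\dbar$-exact. This relation is preserved if we permute or contract
indices, multiply by a $\dbar$-closed form, or apply $\iota_k$ with
$k$ as a new free index. Indeed, each of these operations commutes
with $\dbar$ up to sign.

Let $R = (R^a{}_b)$ be the matrix of $\frac{\sqrt{-1}}{2\pi}\nabla^2$
on the holomorphic tangent bundle. Its entries are $\dbar$-closed
$(1,1)$-forms, so they commute with all forms, and $R$ is nilpotent.
The form $\tr R^{2k}$ represents $s_{2k}$. Put $P_r := R^rP$ for $r
\geq 0$. Since $P$ is parallel, $RP + PR^{\mathrm T} = 0$, and
therefore
\begin{equation}
  \label{equ:transpose}
  P_r^{\mathrm T} = (-1)^{r+1}P_r .
\end{equation}

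\begin{defn}
  Let $C$ be the $\dbar$-closed $(0,1)$-form with values in
  $\Omega_X^{\otimes 3}$ defined by
  \[
    \iota_i R^a{}_b = P^{ac}C_{icb}.
  \]
  In matrix notation, $\iota_i R = PC_i$.
\end{defn}

The next lemma consists of the Bianchi identities. They are also the
basis of Kapranov's approach~\cite{kapranov} to Rozansky-Witten
theory.

\begin{lem}
  The tensor $C$ is symmetric in its three indices, and
  \begin{gather}
    \label{equ:bianchi}
    R^j{}_l C_{jab} + R^j{}_a C_{jlb} + R^j{}_b C_{jla} \equiv 0, \\
    \label{equ:jacobi}
    P^{ij}\bigl(C_{ikl}C_{jab} + C_{ika}C_{jlb} + C_{ikb}C_{jla}\bigr)
    \equiv 0.
  \end{gather}
\end{lem}

\begin{proof}
  The curvature of a K\"ahler metric satisfies $\iota_iR^a{}_b =
  \iota_bR^a{}_i$, so $C_{icb}$ is symmetric in $i$ and $b$.
  By~\eqref{equ:transpose}, the matrix $\iota_iP_1 = PC_iP$ is
  symmetric, so $C_{icb}$ is symmetric in $c$ and $b$.

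  Write $\nabla = \nabla' + \dbar$ on $\Omega_X^{\otimes 3}$. The left
  hand side of~\eqref{equ:bianchi} is a constant multiple of
  $\nabla^2C = (\dbar\nabla' + \nabla'\dbar)C = \dbar(\nabla'C)$, so it
  is exact. Applying $\iota_k$ to~\eqref{equ:bianchi}
  gives~\eqref{equ:jacobi}.
\end{proof}

\subsection{The class $v$ as an eigenvector of $\Lambda$}

The following theorem was stated by Jiang~\cite[Corollary~3.19]{jiang},
building on~\cite{thesis}. He obtains it by applying the
Rozansky-Witten map to an identity in graph homology. That identity
follows from the knot-theoretic wheeling theorem~\cite{blt}. Britze
and Nieper~\cite[Theorem~2.1]{bn} derive it instead from the
injectivity of a $\mathfrak{gl}_N$ weight system on a space of two-loop
diagrams. We follow the outline of their calculation, but carry it out
on the tensor $C$, using only the lemma above.

\begin{thm}
  \label{thm:eigen}
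  There is a constant $c \in \C$ with $\Lambda v = c\,\bar\sigma v$ in
  $\HH^*(X,\C)$.
\end{thm}

\begin{proof}
  We attach a $\dbar$-closed form $\Theta(g)$ to each power series $g
  \in \C[[x,y,z]]$, by extending linearly the rule
  \[
    \Theta(x^ry^sz^t) := P_r^{ij}P_s^{kl}P_t^{ab}\,C_{ika}C_{jlb}.
  \]
  Only finitely many monomials contribute, as $R$ is nilpotent. Since
  $C$ is symmetric, $\Theta(g)$ is unchanged when the variables of $g$
  are permuted. Contracting~\eqref{equ:bianchi} with
  $P_r^{lk}P_s^{ac}P_t^{bd}C_{kcd}$ shows that
  \begin{equation}
    \label{equ:push}
    \Theta\bigl((x+y+z)g\bigr) \equiv 0 \qquad \text{for all } g.
  \end{equation}

  The class $v$ is represented by $\exp\Phi$, where $\Phi := -\sum_k
  b_{2k}\tr R^{2k}$. Put
  \[
    u(x) := \frac{d}{dx}\ln\frac{\sinh(x/2)}{x/2}
    = \frac12\coth\frac x2 - \frac1x, \qquad U := u(R)P.
  \]
  The power series $u$ is odd, so $U$ is symmetric
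  by~\eqref{equ:transpose}. We have
  \begin{equation}
    \label{equ:grad}
    \iota_i\Phi = -\tfrac12\tr\bigl(u(R)\,\iota_iR\bigr)
    = -\tfrac12U^{ka}C_{ika}.
  \end{equation}

  Let us compute the two terms of~\eqref{equ:chain}. For the first,
  the Leibniz rule and~\eqref{equ:transpose} give
  \[
    \iota_jP_m^{ka} = \sum_{r+s=m-1}P_r^{kl}C_{jlb}P_s^{ba}
    = -\sum_{r+s=m-1}(-1)^sP_r^{kl}P_s^{ab}C_{jlb}.
  \]
  The components of $C$ anticommute, so for odd $m$
  \[
    P^{ij}\iota_j\bigl(P_m^{ka}C_{ika}\bigr)
    = \sum_{r+s=m-1}(-1)^s\Theta(y^rz^s)
    = \Theta\Bigl(\frac{y^m+z^m}{y+z}\Bigr).
  \]
  With~\eqref{equ:grad}, this yields
  \[
    P^{ij}\iota_j\iota_i\Phi
    = -\frac12\,\Theta\Bigl(\frac{u(y)+u(z)}{y+z}\Bigr).
  \]
  For the second term, contract~\eqref{equ:jacobi} with
  $U^{kl}U^{ab}$. By~\eqref{equ:grad}, the first summand becomes
  $4P^{ij}(\iota_i\Phi)(\iota_j\Phi)$. As $U$ is symmetric, each of the
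  other two becomes $\Theta(u(y)u(z))$. Hence
  \[
    P^{ij}(\iota_i\Phi)(\iota_j\Phi)
    \equiv -\tfrac12\,\Theta\bigl(u(y)u(z)\bigr).
  \]
  Thus~\eqref{equ:chain} reads
  \[
    \Lambda\exp\Phi \equiv \tfrac14\,\Theta\bigl(G(y,z)\bigr)\exp\Phi,
    \qquad G(y,z) := u(y)u(z) - \frac{u(y)+u(z)}{y+z}.
  \]

  On the plane $x+y+z=0$ we have $G(y,z) = u(y)u(z) + (u(y)+u(z))/x$.
  Summing over the cyclic permutations of $(x,y,z)$, we find on this
  plane
  \[
    \sum_{\text{cyc}}G(y,z)
    = \frac14\sum_{\text{cyc}}\coth\frac y2\coth\frac z2
    - \sum_{\text{cyc}}\frac1{yz} = -\frac14 ,
  \]
  by the addition formula for $\coth$ and because $\sum_{\text{cyc}}
  1/(yz) = (x+y+z)/(xyz) = 0$. So the power series $\frac14 +
  \sum_{\text{cyc}}G(y,z)$ is divisible by $x+y+z$. By the symmetry of
  $\Theta$ and~\eqref{equ:push}, we get $3\,\Theta(G(y,z)) \equiv
  -\frac14\Theta(1)$, whence
  \[
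    \Lambda\exp\Phi \equiv -\tfrac1{48}\Theta(1)\exp\Phi .
  \]
  The class of $\Theta(1)$ lies in $\HH^2(X,\mathcal O_X) =
  \C\bar\sigma$, and the theorem follows.
\end{proof}

\begin{rmk}
  The identity for $G$ is the one underlying~\cite[Lemma~2.3]{bn}. It
  is a form of the classical dynamical Yang-Baxter equation, which
  Alekseev and Meinrenken~\cite{am} used in their proof of the Duflo
  isomorphism for compact Lie algebras. The definition of $\Theta$ is
  modelled on the usual presentation of Jacobi diagrams with few loops
  by polynomials (cf.~\cite{mo}).
\end{rmk}

\section{The Euler characteristic of a line bundle}

\subsection{The characteristic value}

Let $q$ be the Beauville-Bogomolov quadratic form on $\HH^2(X,\C)$. It
is positive on K\"ahler classes and on $\sigma+\bar\sigma$
(see~\cite{beauville}). We quote the following relations, due to
Fujiki~\cite{fujiki} and Huybrechts~\cite[1.11]{huybrechts}; see
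also~\cite[Corollary~23.17]{ghj}.

\begin{prop}
  \label{prop:fujiki}
  Let $\beta \in \HH^{4j}(X,\Q)$, $0 \leq j \leq n$, be a polynomial in
  the Chern classes of $X$. There is a constant $a_\beta$ such that
  $\int_X\beta\alpha^{2n-2j} = a_\beta\,q(\alpha)^{n-j}$ for all
  $\alpha \in \HH^2(X,\C)$.
\end{prop}

Taking for $\alpha$ a K\"ahler class shows that $a_1 > 0$ and
$a_{c_2} > 0$. For the latter, recall that $\int_Xc_2(X)\alpha^{2n-2}$
is a positive multiple of the squared $\mathrm L^2$-norm of the
curvature of the Ricci-flat metric in $\alpha$ (cf.~\cite{hs}). This
norm is not zero, since $X$ is compact and simply connected.

\begin{defn}[\cite{bn}]
  The \emph{characteristic value} of $\alpha \in \HH^2(X,\C)$ is
  \[
    \lambda(\alpha) := \frac{24n\int_X\exp\alpha}{\int_Xc_2(X)\exp\alpha}
  \]
  if the denominator is not zero, and $\lambda(\alpha) := 0$ otherwise.
  For a line bundle $L$ we put $\lambda(L) := \lambda(c_1(L))$.
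\end{defn}

By proposition~\ref{prop:fujiki}, $\lambda$ is a positive constant
multiple of $q$; in particular, $\lambda(\alpha) = 0$ if $q(\alpha) =
0$. By the same proposition, there is a polynomial $Q$ such that
\begin{equation}
  \label{equ:Q}
  \int_X\td(X)\exp\alpha = Q(\lambda(\alpha))
  \qquad\text{for all } \alpha \in \HH^2(X,\C).
\end{equation}
Our task is to find $Q$. We multiply $\sigma$ by a positive real number
so that $\omega := \sigma+\bar\sigma$ satisfies $\lambda(\omega) = 1$.
Expanding the exponentials, we see that this means
\begin{equation}
  \label{equ:normal}
  \int_X(\sigma\bar\sigma)^n
  = \frac n{24}\int_Xc_2(X)(\sigma\bar\sigma)^{n-1} \neq 0.
\end{equation}

\subsection{An action of $\SL_2(\R)$}

The action we need is the Lefschetz action of the class $\omega$, which
goes back to Fujiki~\cite{fujiki} and Verbitsky~\cite{verbitsky}. It
can be read off from proposition~\ref{prop:la}.

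Define $\bar\Lambda$ on $\HH^*(X,\C)$ by $\bar\Lambda\alpha :=
\overline{\Lambda\bar\alpha}$. Let $E$ be multiplication by $\omega$,
let $F := \Lambda+\bar\Lambda$, and let $H$ act on $\HH^k(X,\C)$ by
$k-2n$. Clearly $[H,E] = 2E$ and $[H,F] = -2F$. Since $\Lambda$ commutes
with multiplication by $\bar\sigma$, and $\bar\Lambda$ with
multiplication by $\sigma$, proposition~\ref{prop:la}\,(1) and its
complex conjugate give $[E,F] = H$. This finite-dimensional
representation of $\mathfrak{sl}_2$ integrates to a representation
$\rho$ of $\SL_2(\R)$ with
\begin{gather*}
  \rho\begin{pmatrix}1&t\\0&1\end{pmatrix} = \exp(tE), \qquad
  \rho\begin{pmatrix}\mu&0\\0&\mu^{-1}\end{pmatrix} = \mu^H
  \quad (\mu > 0), \\
  \rho\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}
  = \exp\bigl(t(E-F)\bigr).
\end{gather*}

\begin{prop}
  \label{prop:invariant}
  The function $\varphi(\gamma) := \int_Xv\cdot\rho(\gamma)v$ on
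  $\SL_2(\R)$ is invariant under left and right multiplication by
  $\SO(2)$.
\end{prop}

\begin{proof}
  By~\eqref{equ:v}, the part of degree two of theorem~\ref{thm:eigen}
  is $c\bar\sigma = \Lambda c_2(X)/24$. Multiplying by
  $\sigma^n\bar\sigma^{n-1}$ and using
  proposition~\ref{prop:la}\,(1) and~(2), we get
  \[
    c\int_X(\sigma\bar\sigma)^n
    = \frac1{24}\int_Xc_2(X)\,\Lambda(\sigma^n\bar\sigma^{n-1})
    = \frac n{24}\int_Xc_2(X)(\sigma\bar\sigma)^{n-1}.
  \]
  So $c = 1$ by~\eqref{equ:normal}, and $\Lambda v = \bar\sigma v$. As
  $v$ is real, also $\bar\Lambda v = \sigma v$. Adding the two
  equations gives $Fv = Ev$. Hence $\SO(2)$ fixes $v$, which proves the
  right invariance.

  By proposition~\ref{prop:la}\,(2) and its complex conjugate, $F$ is
  self-adjoint for the bilinear form $\int_X\alpha\beta$. So is $E$,
  and hence so is $\exp(t(E-F))$. The left invariance follows.
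\end{proof}

\subsection{The Riemann-Roch formula}

Let $T_k$ be the Chebyshev polynomials, characterized by
$T_k\bigl(\frac12(\mu+\mu^{-1})\bigr) = \frac12(\mu^k+\mu^{-k})$. The
polynomials $T_{2k}$ are even. For line bundles, the next statement
is~\cite[Theorem~4.2]{bn} and~\cite[Theorem~5.2]{nieper}.

\begin{thm}
  \label{thm:hrr}
  Let $X$ be an irreducible symplectic K\"ahler manifold. For every
  $\alpha \in \HH^2(X,\C)$,
  \begin{equation}
    \label{equ:hrr}
    \int_X\td(X)\exp\alpha = \int_X\exp\Bigl(-2\sum_{k\geq1}
    b_{2k}s_{2k}\,T_{2k}\bigl(\sqrt{\lambda(\alpha)/4+1}\bigr)\Bigr).
  \end{equation}
  The right hand side is a polynomial in $\lambda(\alpha)$, hence in
  $q(\alpha)$. For $\alpha = c_1(L)$, where $L$ is any line bundle on
  $X$, it equals $\chi(L)$.
\end{thm}

\begin{proof}
  Let $\mu \geq 1$ and $t := \mu-\mu^{-1}$. The matrix $\gamma :=
  \left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ has
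  determinant $1$, and $\tr(\gamma^{\mathrm T}\gamma) = 2+t^2 =
  \mu^2+\mu^{-2}$. Its singular values are therefore $\mu$ and
  $\mu^{-1}$, so that
  \[
    \gamma \in \SO(2)\cdot\diag(\mu,\mu^{-1})\cdot\SO(2).
  \]
  By proposition~\ref{prop:invariant}, $\varphi(\gamma) =
  \varphi(\diag(\mu,\mu^{-1}))$. We evaluate both sides.

  Since $v^2 = \td(X)$ and $\lambda(t\omega) = t^2$, the left hand side
  is $\int_X\td(X)\exp(t\omega) = Q(t^2)$.

  Let $v_j$ be the component of $v$ in $\HH^{2j}(X,\C)$, and put
  $v(\mu) := \sum_j\mu^jv_j = \exp(-\sum_kb_{2k}s_{2k}\mu^{2k})$. The
  right hand side is
  \begin{align*}
    \int_Xv\cdot\mu^Hv
    &= \sum_j\mu^{2j-2n}\int_Xv_{2n-j}v_j
    = \int_Xv(\mu^{-1})\,v(\mu) \\
    &= \int_X\exp\Bigl(-\sum_{k\geq1}
    b_{2k}s_{2k}(\mu^{2k}+\mu^{-2k})\Bigr).
  \end{align*}
  Here $\mu^{2k}+\mu^{-2k} = 2T_{2k}\bigl(\sqrt{t^2/4+1}\bigr)$. Thus
  $Q(\lambda)$ agrees with the right hand side of~\eqref{equ:hrr} at
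  $\lambda = t^2$ for all $t \geq 0$. Both are polynomials in
  $\lambda$, so they agree for all $\lambda \in \C$,
  and~\eqref{equ:hrr} follows from~\eqref{equ:Q}. The last assertion is
  the Hirzebruch-Riemann-Roch theorem.
\end{proof}

\begin{rmk}
  The classes $v(\mu)$ and the relation $\mu^2+\mu^{-2} = 2+\lambda$
  already occur in~\cite{bn}, where they come from a calculation with
  the glueing pairing on graphs. Jiang~\cite{jiang} was the first, as
  far as we know, to combine theorem~\ref{thm:eigen} with Lefschetz
  theory. He computes the Lefschetz decomposition of $v$ and deduces
  that $Q$ has positive coefficients. We have not found the argument by
  singular values in the literature.
\end{rmk}

\section{Generalized Kummer varieties}

This section is not needed for theorem~\ref{thm:hrr}. It reproves the
second formula of Britze and Nieper~\cite[Theorem~5.1]{bn}. The line
bundles and the covering are the ones they use; for the bundles on the
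Hilbert scheme see also~\cite{egl}. Comparing Euler characteristics
instead of spaces of sections removes the need for the
Kawamata-Viehweg theorem and for splitting a direct image.

Let $A$ be an abelian surface, $n \geq 1$ and $m := n+1$. Let $K$ be
the fibre over $0$ of the summation map from the Hilbert scheme
$A^{[m]}$ to $A$. By~\cite{beauville}, $K$ is an irreducible symplectic
manifold of dimension $2n$, and translation defines an \'etale covering
$\nu\colon K\times A \to A^{[m]}$ of degree $m^4$.

\begin{thm}
  Every line bundle $L$ on $K$ satisfies
  \[
    \chi(L) = (n+1)\binom{\frac{n+1}4\lambda(L)+n}{n}.
  \]
\end{thm}

\begin{proof}
  Let $M$ be an ample line bundle on $A$. It has no higher cohomology,
  and $d := h^0(M) = c_1(M)^2/2$ is positive. The bundle $M^{\boxtimes
  m}$ descends to $A^m/\mathfrak S_m$. Let $N$ be its pull-back to
  $A^{[m]}$, and let $L_M := N|_K$. Quotient singularities are
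  rational~\cite[Proposition~5.15]{km}, so
  \[
    \HH^*(A^{[m]},N) = \HH^*(A^m,M^{\boxtimes m})^{\mathfrak S_m}
    = \Sym^m\HH^0(A,M),
  \]
  and $\chi(N) = \binom{d+n}m$.

  The bundle $\nu^*N$ restricts to $L_M$ on $K\times\{0\}$. It restricts
  to $M^m$ on $\{\xi\}\times A$ if $\xi$ is supported at the origin. As
  $\HH^1(K,\Q) = 0$, the K\"unneth formula gives $c_1(\nu^*N) =
  c_1(L_M)+m\,c_1(M)$. By Hirzebruch-Riemann-Roch,
  \[
    m^4\chi(N) = \chi(\nu^*N) = \chi(L_M)\cdot m^2d,
    \qquad\text{so}\qquad \chi(L_M) = m\binom{d+n}n .
  \]
  Replacing $M$ by $M^k$, we get $\chi(L_M^k) = m\binom{k^2d+n}n$ for all
  $k \geq 1$. The coefficients of $k^{2n}$ and $k^{2n-2}$ are
  \[
    \int_K\ch(L_M) = \frac{m\,d^n}{n!}, \qquad
    \frac1{12}\int_Kc_2(K)\,\ch(L_M) = \frac{nm^2d^{n-1}}{2\,n!}.
  \]
  Hence $\lambda(L_M) = 4d/m$. So the polynomial $Q$ of~\eqref{equ:Q}
  agrees with $m\binom{m\lambda/4+n}n$ at the infinitely many points
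  $\lambda = 4k^2d/m$, and the two polynomials are equal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am}
A.~Alekseev and E.~Meinrenken, \emph{The non-commutative Weil algebra},
Invent. Math. \textbf{139} (2000), 135--172.

\bibitem{blt}
D.~Bar-Natan, T.~T.~Q. Le, and D.~P. Thurston, \emph{Two applications of
elementary knot theory to Lie algebras and Vassiliev invariants}, Geom.
Topol. \textbf{7} (2003), 1--31.

\bibitem{beauville}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe
de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{bn}
M.~Britze and M.~A. Nieper, \emph{Hirzebruch-Riemann-Roch formulae on
irreducible symplectic K\"ahler manifolds}, arXiv:math/0101062 (2001).

\bibitem{egl}
G.~Ellingsrud, L.~G\"ottsche, and M.~Lehn, \emph{On the cobordism class of
the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001),
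81--100.

\bibitem{fujiki}
A.~Fujiki, \emph{On the de Rham cohomology group of a compact K\"ahler
symplectic manifold}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure
Math., vol.~10, North-Holland, 1987, pp.~105--165.

\bibitem{ghj}
M.~Gross, D.~Huybrechts, and D.~Joyce, \emph{Calabi-Yau manifolds and
related geometries}, Universitext, Springer, 2003.

\bibitem{hs}
N.~Hitchin and J.~Sawon, \emph{Curvature and characteristic numbers of
hyper-K\"ahler manifolds}, Duke Math. J. \textbf{106} (2001), 599--615.

\bibitem{huybrechts}
D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results},
Invent. Math. \textbf{135} (1999), 63--113.

\bibitem{jiang}
C.~Jiang, \emph{Positivity of Riemann-Roch polynomials and Todd classes of
hyperk\"ahler manifolds}, J. Algebraic Geom. \textbf{32} (2023), 239--269.

\bibitem{kapranov}
M.~Kapranov, \emph{Rozansky-Witten invariants via Atiyah classes},
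Compositio Math. \textbf{115} (1999), 71--113.

\bibitem{km}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem{mo}
D.~Moskovich and T.~Ohtsuki, \emph{Vanishing of 3-loop Jacobi diagrams of
odd degree}, arXiv:math/0511602 (2005).

\bibitem{nieper}
M.~A. Nieper, \emph{Hirzebruch-Riemann-Roch formulae on irreducible
symplectic K\"ahler manifolds}, J. Algebraic Geom. \textbf{12} (2003),
715--739.

\bibitem{thesis}
M.~A. Nieper-Wi{\ss}kirchen, \emph{Characteristic classes and
Rozansky-Witten invariants of compact hyperk\"ahler manifolds}, Ph.D.
thesis, Universit\"at zu K\"oln, 2002.

\bibitem{verbitsky}
M.~Verbitsky, \emph{Action of the Lie algebra $\mathrm{SO}(5)$ on the
cohomology of a hyperk\"ahler manifold}, Funct. Anal. Appl. \textbf{24}
(1990), 229--230.

\bibitem{yau}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and
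the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math.
\textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
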